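# Heat kernel estimates with exact exponents for Schrödinger operators with supercritical killing potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the heat kernel of $\Delta-|x|^{-2-2\beta}$ on $\mathbb R^d$ up to a multiplicative constant, for all $d\ge1$, all $\beta>0$, all times and all pairs of points. The upper and lower bounds are the same function. For short times its exponent is the classical action, and its prefactor is elementary. In dimensions $d\ge3$ the prefactor records a focusing effect behind the singularity. The estimates persist under perturbations satisfying a Dini condition, and this condition is optimal. This sharpens and extends the heat kernel estimates of Cho, Kim and Song, whose upper and lower bounds have different exponents.

## 1. Introduction

Let $p_V(t,x,y)$ be the heat kernel of $\Delta-V$, where $V\ge0$, and let $q(t,x,y)=(4\pi t)^{-d/2}e^{-|x-y|^2/(4t)}$. Kato class potentials preserve Gaussian bounds for short times. The critical potential $\kappa|x|^{-2}$ introduces a power weight at the origin [MS]. Confining and slowly decaying potentials are treated in [BK, CW1, CW2]. This paper concerns potentials that behave like $\kappa|x|^{-2-2\beta}$ near the origin, where $\beta,\kappa>0$.

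The closest earlier work is that of Cho, Kim and Song [CKS]. Their class $\mathcal K(\beta,\kappa)$ consists of the locally bounded $V\ge0$ on $\mathbb R^d_0:=\mathbb R^d\setminus\{0\}$ such that, for some $\beta'<\beta$ and $\gamma_0>0$,
$$|V(x)-\kappa|x|^{-2-2\beta}|\le C|x|^{-2-\beta'}\ \ (|x|\le1),\qquad V(x)\le C|x|^{-2-\gamma_0}\ \ (|x|>1).$$
Let $\psi(r)$ be $1+r$, $\log(e+r)$ or $1$ according as $d=1$, $d=2$ or $d\ge3$, and put
$$h_\kappa(r):=(r\wedge1)^{\frac{2+\beta-d}2}e^{-\frac{\sqrt\kappa}{\beta(r\wedge1)^{\beta}}},\qquad H_0(t,r):=1\wedge\frac{\psi(r)}{\psi(\sqrt t)},\qquad R:=|x|\vee|y|\vee t^{\frac1{2+\beta}}.$$
By [CKS, Theorems 4.1 and 6.1], for $V\in\mathcal K(\beta,\kappa)$ the kernel $p_V$ is bounded above and below by expressions of the form
$$c_1\prod_{z=x,y}\Big(1\wedge\frac{h_\kappa(|z|)}{h_\kappa(\eta_1t^{1/(2+\beta)})}\Big)\,e^{-c_2t/R^{2+2\beta}}\,q(c_3t,x,y)\qquad(t\le T),\tag{1.1}$$
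$$c_1\prod_{z=x,y}h_\kappa(|z|)H_0(t,|z|)\;q(c_2t,x,y)\qquad(t\ge4),\tag{1.2}$$
where $\eta_1=\eta_1(\beta,\kappa)>0$. Here and throughout, $xy>0$ is assumed when $d=1$, since otherwise the kernel vanishes.

The constants $c_2,c_3$ differ between the upper and lower bounds, so the ratio of the two bounds can be exponentially large. Estimates without this loss are known for Bessel operators on half-lines [BM], Euclidean balls [MSe], spheres [NSS], and potentials small enough that $p_V\asymp q$ [BDS]. We obtain such estimates in the supercritical case.

By scaling we take $\kappa=1$. Write $U(r):=r^{-2-2\beta}$, $U(x):=U(|x|)$, $h:=h_1$ and $H(t,r):=h(r)H_0(t,r)$. The classical action is
$$S=S(t,x,y):=\inf\Big\{\int_0^t\Big(\tfrac14|\dot\omega|^2+U(\omega)\Big)ds:\ \omega(0)=x,\ \omega(t)=y\Big\}.$$
Let $\theta\in[0,\pi]$ be the angle between $x$ and $y$, and let $\phi:=\pi-\theta$. Define
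$$k:=\frac Rt,\quad \rho:=k^{-\frac1{1+\beta}},\quad a:=(|x|\wedge|y|)\vee\rho,\quad N:=ka,\quad \varepsilon:=\Big(\frac\rho a\Big)^{\frac{2+2\beta}{3+2\beta}},$$
$$\Pi:=\Big(1\wedge\frac{|x|}\rho\Big)\Big(1\wedge\frac{|y|}\rho\Big),\qquad \Phi:=1+\frac{N\varepsilon^2}{1+N\varepsilon\phi},$$
$$\mathcal P(t,x,y):=t^{-d/2}\;\Pi^{(2+\beta-d)/2}\;\Phi^{(d-2)/2}\;e^{-S(t,x,y)}.$$

**Theorem 1.1.** *Let $d\ge1$ and $\beta>0$. For all $x,y\in\mathbb R^d_0$ and $0<t\le1\vee|x|\vee|y|$,*
$$p_U(t,x,y)\asymp\mathcal P(t,x,y).$$

**Theorem 1.2.** *Let $d\ge1$ and $\beta>0$. For all $x,y\in\mathbb R^d_0$ and $t\ge1\vee|x|\vee|y|$,*
$$p_U(t,x,y)\asymp H(\tau,|x|)\,H(\tau,|y|)\,q(t,x,y),\qquad\text{where }\tau:=t\wedge\frac{t^2}{(|x|\vee|y|)^2}.$$

The comparison constants depend only on $d$ and $\beta$. Heuristically, $k$ is the typical momentum of the minimizing path, and $\rho$ is the radius inside which $U$ exceeds $k^2$. The factor $\Phi$ is large only when $x$ and $y$ are nearly antipodal.

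For example, let $d\ge2$, $|x|=1$, $t\le1$ and $\xi:=t^{(1-2\beta)/(3+2\beta)}$. Then Theorem 1.1 and Remark 3.2 give
$$\frac{p_U(t,x,-x)}{q(t,x,-x)}\asymp(1+\xi)^{(d-2)/2}e^{-(S-1/t)},\qquad S-\frac1t\asymp\xi .$$
So $p_U(t,x,-x)\asymp q(t,x,-x)$ as $t\to0$ if and only if $\beta\le1/2$. This transition is invisible in (1.1).

We also enlarge the class of potentials. Let $\mathcal A_j:=\{2^j\le|z|<2^{j+1}\}$. Let $\mathcal D^{\rm loc}$ be the class of Borel functions $V\ge0$ that are bounded outside every neighbourhood of $0$ and satisfy
$$\sum_{j<0}2^{(2+\beta)j}\sup_{\mathcal A_j}|V-U|<\infty .$$
Let $\mathcal D$ consist of those $V\in\mathcal D^{\rm loc}$ with $V(z)\le C|z|^{-2-\gamma_0}$ on $\{|z|>1\}$ for some $\gamma_0>0$. Then $\mathcal K(\beta,1)\subsetneq\mathcal D$.

**Theorem 1.3.** *(i) Theorems 1.1 and 1.2 hold for $p_V$ whenever $V\in\mathcal D$, with constants depending also on $V$. If $V\in\mathcal D^{\rm loc}$, they hold for $t\le T$, for each fixed $T$.*

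*(ii) Let $V\ge0$ be bounded outside every neighbourhood of $0$. Suppose that near $0$ we have $V(z)=U(z)\pm\eta(|z|)|z|^{-2-\beta}$, with one fixed sign, where $\eta\ge0$ is continuous and nondecreasing on $(0,1]$. Then $p_V\asymp\mathcal P$ for $t\le1$ if and only if $\int_0^1\eta(r)\,dr/r<\infty$. If the integral diverges, the two-sided estimate (1.1) with $\kappa=1$ also fails.*

The failure of (1.1) for constant $\eta>0$ was shown in [CKS, Section 5].

Expanding a Brownian bridge about the minimizing path is the classical Laplace method; see [Mo] and, for semiclassical heat kernel expansions, [BP]. The action also appears in the Schrödinger estimates of Li and Yau [LY]. The difficulty here is uniformity, both near the singularity and near the antipodal caustic.

Our lower bound comes from confining the bridge to a tube. The upper bound combines convexity of the radial problem with the nonpositive curvature of the Jacobi metric. The spherical estimate of [NSS] transfers the planar result to higher dimensions. Perturbations are handled by Khas'minskii's argument [Kh] applied to bridges, in the spirit of [BDS]. The bounds (1.1) and (1.2) are used as input only in Section 6.

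Section 2 collects facts about bridges, and Section 3 describes the minimizing path. Section 4 proves the small time estimates, and Section 5 proves Theorem 1.3(ii). Section 6 treats large times and completes the proofs.

**Notation.** We write $f\lesssim g$ if $f\le Cg$, and $f\asymp g$ if $f\lesssim g\lesssim f$. Constants depend only on $d$, $\beta$, the potential $V$ and parameters declared to be fixed. We put $\hat z:=z/|z|$ and $\nu:=(d-2)/2$. Brownian motion has generator $\Delta$. By symmetry we assume $|x|\le|y|$ when discussing a fixed triple $(t,x,y)$.

## 2. Preliminaries

Let $\mathbb B=\mathbb B^t_{x,y}$ be $q(t,x,y)$ times the law of the Brownian bridge $X$ from $x$ to $y$ in time $t$, restricted to paths that avoid $0$. Then $p_V(t,x,y)=\mathbb B[e^{-\int_0^tV(X_s)ds}]$. Let $\mathbb M$ be the one-dimensional version of $\mathbb B$, for paths $Z$ from $|x|$ to $|y|$.

Let $\mathcal V$ be smooth away from $0$. Suppose that $\omega$ joins $x$ to $y$ and solves $\ddot\omega=2\nabla\mathcal V(\omega)$. Put
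$$I_s:=\int_0^s\Big(\tfrac14|\dot\omega|^2+\mathcal V(\omega)\Big)du,\qquad F(s,z):=\mathcal V(\omega(s)+z)-\mathcal V(\omega(s))-\nabla\mathcal V(\omega(s))\cdot z .$$
If $b$ is the bridge from $0$ to $0$, the Cameron–Martin formula gives, for $\Psi\ge0$,
$$\mathbb B\big[e^{-\int\mathcal V(X)}\Psi(X)\big]=(4\pi t)^{-d/2}e^{-I_t}\,\mathbb E\big[e^{-\int F(s,b_s)ds}\,\Psi(\omega+b)\big].\tag{2.1}$$
On the half-line we set $F(s,z)=\infty$ when $\omega(s)+z\le0$.

The *clock* of a path is $A:=\int_0^t|X_s|^{-2}ds$. Let $K^{d-1}_u(\theta)$ be the heat kernel of the sphere $\mathbb S^{d-1}$. For $d\ge2$, the skew product decomposition and Girsanov's formula for Bessel processes give
$$\mathbb B[\Psi(|X|)]=(|x||y|)^{-(d-1)/2}\,\mathbb M\big[\Psi(Z)\,e^{-(\nu^2-1/4)A}K^{d-1}_A(\theta)\big].\tag{2.2}$$
The same formula with $d=2$ holds on the universal cover of $\mathbb R^2_0$, with $K^1_A(\theta)$ replaced by $(4\pi A)^{-1/2}e^{-\theta^2/(4A)}$. By [NSS, Theorem 1], for each fixed $T$,
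$$K_u^{d-1}(\theta)\asymp u^{-1/2}\big(u(u+\phi)\big)^{-\nu}e^{-\theta^2/(4u)}\quad(u\le T),\qquad K_u^{d-1}(\theta)\asymp1\quad(u\ge T).\tag{2.3}$$

If $L$ is the linear path from $z$ to $w$ in time $T$ and $|z|\le|w|$, then there is $u_*\in[0,T]$ with
$$|L(u)|\ge\frac{|w|}{2T}\,|u-u_*|\qquad(0\le u\le T).\tag{2.4}$$
Indeed, take $u_*=0$ if $|z-w|\le|w|/2$, and otherwise let $u_*$ minimize $|L|$.

**Lemma 2.1.** *Fix $C_0\ge1$. Let $\bar a,\bar k>0$ satisfy $\bar a\bar k\ge1/C_0$, and put $\bar\sigma:=(\bar a/\bar k)^{1/2}$. Let $\omega:[0,T]\to\mathbb R^d$ satisfy $e\cdot\omega\ge0$ for some unit vector $e$, and*
$$|\dot\omega|\le C_0\bar k,\qquad|\omega(0)|\wedge|\omega(T)|\ge\bar a/C_0,\qquad\bar ks\le C_0(\bar a+|\omega(s)|).$$
*Then, with probability at least $c>0$, the bridge $b$ from $0$ to $0$ on $[0,T]$ satisfies at all times*
$$|b|\lesssim\bar\sigma(1+|\omega|/\bar a),\qquad|\omega+ub|\ge|\omega|/2\ \ (0\le u\le1),\qquad|\omega+b|\gtrsim|\omega|+\bar\sigma .$$

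**Proof.** Let $\eta(s):=\bar\sigma\wedge(s/\bar\sigma)\wedge((T-s)/\bar\sigma)$, so that $\int\dot\eta^2\le2$. We have $\bar\sigma\lesssim\bar a$, and $|\omega|\ge\bar a/(2C_0)$ within time $\bar\sigma^2/(2C_0^2)$ of either endpoint. Hence $|\omega|+\eta\gtrsim|\omega|+\bar\sigma$. Also
$$\bar\sigma(1+s/\bar\sigma^2)\lesssim\bar\sigma(1+|\omega|/\bar a)\lesssim|\omega|+\bar\sigma.$$
So for small $c_1$, on the event
$$\mathcal E:=\{|b_s-\eta(s)e|\le c_1\bar\sigma(1+s/\bar\sigma^2)\text{ for all }s\},$$
we have $|b-\eta e|\le(|\omega|+\eta)/5$. Since $|\omega+u\eta e|\ge(|\omega|+u\eta)/\sqrt2$, we get $|\omega+ub|\ge(|\omega|+u\eta)/2$. All three bounds therefore hold on $\mathcal E$.

By the Cameron–Martin formula for symmetric sets, removing the shift $\eta e$ costs at most a factor $e^{-1/2}$. By Anderson's inequality we may then replace $b$ by a Brownian motion $B$. After scaling,
$$\mathbb P(\mathcal E)\ge e^{-1/2}\,\mathbb P\big(|B_u|\le c_1(1+u)\text{ for all }u\ge0\big)>0.\qquad\square$$

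## 3. Estimates for the minimizing path

The condition $t\le1\vee|x|\vee|y|$ is equivalent to $k\ge1$. We assume it throughout Sections 3 and 4. Put
$$\sigma:=(a/k)^{1/2},\qquad\alpha:=\frac1{N(\phi+\varepsilon+N^{-1/2})}.$$
The following relations are immediate:
$$\rho\le a\le R=|y|\vee\rho,\qquad U(\rho)=k^2,\qquad N\ge\rho^{-\beta}\ge1,\qquad|x||y|=\Pi Nt,$$
$$\rho^{2+\beta}\le\sigma^2\le t\le R^2\wedge R^{2+\beta},\qquad a^2=N\sigma^2,\qquad\alpha\le N^{-1/2}.$$
Moreover $\Phi\asymp(N\alpha(\alpha+\phi))^{-1}$. Indeed, both sides are $\asymp1$ if $\varepsilon\le\phi+N^{-1/2}$, and both are $\asymp N\varepsilon^2/(1+N\varepsilon\phi)$ otherwise. Thus
$$\mathcal P\asymp t^{-1}\Pi^{\beta/2}e^{-S}\big(|x||y|\,\alpha(\alpha+\phi)\big)^{-\nu}\quad(d\ge2),\qquad\mathcal P\asymp t^{-1/2}\Pi^{(1+\beta)/2}e^{-S}\quad(d=1).\tag{3.1}$$

Applying the Cauchy–Schwarz inequality to the angular motion gives
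$$S=\min_r\Big\{\int_0^t\Big(\tfrac14\dot r^2+U(r)\Big)ds+\frac{\theta^2}{4A(r)}\Big\},\tag{3.2}$$
where $r$ runs over positive paths from $|x|$ to $|y|$. The minimum is attained, because $\frac14\dot r^2+U(r)\ge|\dot r|r^{-1-\beta}$ keeps paths of bounded action away from $0$.

Fix a minimizer $r$ and put $\ell:=\theta/(2A(r))$. Let $\gamma$ be the planar path with radius $r$ whose polar angle $\vartheta$ runs from $0$ to $\theta$ with $r^2\dot\vartheta=2\ell$. Then $\gamma$ minimizes the action. With $U_\ell(r):=U(r)-\ell^2/r^2$ and a constant $E\in\mathbb R$, it satisfies
$$\ddot\gamma=2\nabla U(\gamma),\qquad\tfrac14|\dot\gamma|^2=E+U(r),\qquad\ddot r=2U_\ell'(r),\qquad\tfrac14\dot r^2=E+U_\ell(r).\tag{3.3}$$
In particular, $S$ is given by one-dimensional quadratures. The action of $r$ for the potential $U_\ell$ is $S-\ell\theta$.

Put $r_\ell:=((1+\beta)/\ell^2)^{1/(2\beta)}\in(0,\infty]$. The function $U_\ell$ is convex and decreasing on $(0,r_\ell)$, and negative and increasing on $[r_\ell,\infty)$. Let $e$ be the unit vector with polar angle $\theta/2$. Then $e\cdot\gamma\ge0$.

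**Lemma 3.1.** *(i) We have $r^*:=\max r\asymp R$, $|E|\lesssim k^2$ and $\ell\lesssim k(\rho\vee\min r)$.*

*(ii) For all sufficiently small $\lambda>0$, the set $J:=\{s:r(s)\ge\lambda\rho\}$ is an interval $[T_1,t-T_2]$, and $T_i\le(\lambda\rho)^{2+\beta}\le\sigma^2/3$. Outside $J$, with constants independent of $\lambda$,*
$$|\dot r|=2r^{-1-\beta}\big(1+O((r/\rho)^{2\beta})\big),\qquad r\dot\vartheta=O\big(r^{-1-\beta}(r/\rho)^\beta\big).\tag{3.4}$$

*(iii) Fix such a $\lambda$, and let $m:=\min_Jr=r(s_*)$. On $J$ we have $|\dot\gamma|\lesssim k$ and $r(s)\asymp m+k|s-s_*|$. Moreover $s_*\lesssim\sigma^2$ and $A(r)\asymp1/(km)$.*

*(iv) We have $m\asymp a(\phi+\varepsilon)$.*

**Proof.** (i) Since $U_\ell$ has no local maximum, either $r$ is constant or $\dot r$ vanishes at most once. So $\gamma$ has length at most $(2+\pi)r^*$.

If $E>0$, it follows that $2t\sqrt{E+U(r^*)}\le(2+\pi)r^*$. If $E\le0$, then $(r^2)''=8(E-\beta U(r))\le-8\beta U(r^*)$, and so $(r^*)^2\ge\beta t^2U(r^*)$. In both cases $r^*\gtrsim t^{1/(2+\beta)}$, hence $r^*\gtrsim R$.

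If $r^*>2|y|$, the maximum is interior, and $\frac14\dot r^2=U_\ell(r)-U_\ell(r^*)\le U(r)$. Crossing $[r^*/2,r^*]$ then takes time $\gtrsim(r^*)^{2+\beta}$, so $r^*\lesssim R$.

Now $-U(r^*)\le E\lesssim(r^*/t)^2$ gives $|E|\lesssim k^2$. Finally, evaluate $\ell^2\le r^2(E+U(r))$ at $\min r$ if this is at least $\rho$, and at $\rho\wedge r^*$ otherwise.

(ii) If $r$ takes values below $\rho$, then $\ell\lesssim\rho^{-\beta}$, and (3.3) gives (3.4). For small $\lambda$ we therefore have $|\dot r|\ge r^{-1-\beta}$ outside $J$, and also $\lambda\rho<r^*$. The assertions follow.

(iii) The speed bound follows from (3.3), and it gives $r(s)\lesssim m+k|s-s_*|$. The reverse bound is trivial if $m\ge c_1R$.

Suppose $m<c_1R$ with $c_1$ small. Then $|y|=R$, and $r$ crosses $[R/2,R]$ in time at most $t$. Hence $E\ge k^2/16-U(R/2)\ge k^2/32$. Since $\ell\lesssim km$, we get $E+U_\ell(r^*)>0$, so $r$ has no interior maximum. Thus $r$ is monotone between $s_*$ and $s$. Comparing speed and length gives $2\sqrt E\,|s-s_*|\le(1+\pi)r(s)$, as required.

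Taking $s=T_1$ gives $s_*\lesssim a/k=\sigma^2$. The interval $J$ contributes $\asymp1/(km)$ to the clock. Its complement contributes $O(\rho^\beta)=O(1/(k\rho))$, and it is nonempty only if $m=\lambda\rho$.

(iv) If $|x|\le\rho$, both sides are $\asymp\rho$. Let $|x|>\rho$, so that $a=|x|$, $R=|y|$ and $J=[0,t]$.

Choose $s_0$ at which half of the clock has elapsed. Then $\gamma(s_0)=r(s_0)e$. By (iii), $|s_0-s_*|\lesssim m/k$, so $r(s_0)\asymp m$ and $ks_0\lesssim a$. Let $G$ be the Dirichlet Green function of $-d^2/ds^2$ on $[0,t]$. By (3.3),
$$r(s_0)=\sin\frac\phi2\,\Big(\big(1-\tfrac{s_0}t\big)|x|+\tfrac{s_0}t|y|\Big)+2\int_0^tG(s_0,s)\,|U'(r(s))|\;e\cdot\hat\gamma(s)\,ds.$$
The first term is $\asymp a\phi$. The second is nonnegative, and it is
$$\lesssim s_0k^{-1}m^{-2-2\beta}\lesssim a(\rho/m)^{2+2\beta}.$$
Since $m=a\varepsilon$ solves $m=a(\rho/m)^{2+2\beta}$, we obtain $a\phi\lesssim m\lesssim a(\phi+\varepsilon)$.

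It remains to show $m\gtrsim a\varepsilon$, and we may assume that $m/a$ is small. Then $ks_0\asymp a$ and $t-s_0\asymp t$ by (iii). For $|s-s_0|\le cm/k$ we have $G(s_0,s)\asymp a/k$ and $e\cdot\hat\gamma(s)\ge1/2$. So the second term is $\gtrsim a(\rho/m)^{2+2\beta}$, which gives $m\gtrsim a\varepsilon$. $\square$

We fix $\lambda=\lambda(\beta)$ small enough for the arguments of Section 4.

**Remark 3.2.** Let $|x|=1$, $y=-x$ and $t\le1$, and let $L$ be the linear path from $x$ to $y$. Then $m\asymp t^{2/(3+2\beta)}$ and
$$S-\frac1t=\int U(\gamma)\,ds+\frac14\int|\dot\gamma-\dot L|^2ds.$$
The first term is $\asymp tm^{-1-2\beta}\asymp\xi$. The second is at most $t(\int|\nabla U(\gamma)|)^2\lesssim t^3m^{-4-4\beta}\asymp\xi$. This justifies the example in the introduction.

**Lemma 3.3.** *Fix $k_0\ge1$. If $1\le k\le k_0$, then $\mathcal P\gtrsim h(|x|)h(|y|)\,q(t,x,y)$.*

**Proof.** Here $\rho\asymp1$, $t\gtrsim1$ and $|x-y|\lesssim t$. We construct a test path.

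If $|x|<\rho$, move radially from $x$ to $x':=\rho\hat x$ with $\dot r=2r^{-1-\beta}$. This takes time at most $(t\wedge1)/4$ and action at most $|x|^{-\beta}/\beta$. Otherwise put $x':=x$. Do the same, in reverse, at $y$.

In the remaining time $t'$ follow $L+\eta e$, where $L$ is linear from $x'$ to $y'$ and $\eta(u):=1\wedge u\wedge(t'-u)$. Its kinetic action is
$$\frac{|x'-y'|^2}{4t'}+O(1)=\frac{|x-y|^2}{4t}+O(1).$$
By (2.4), $|L+\eta e|\gtrsim1+|L|\gtrsim1+|u-u_*|$, so its potential action is bounded. This bounds $S$ from above. Since $\Phi^{\nu}\gtrsim1$ and $\Pi\asymp(1\wedge|x|)(1\wedge|y|)$, the lemma follows. $\square$

## 4. Small time heat kernel estimates

**Theorem 4.1.** *Let $V\in\mathcal D$. Then $p_V\gtrsim\mathcal P$ whenever $k\ge1$. There is also $k_0>1$ such that*
$$p_V(t,x,y)\lesssim(1+\Theta(t))\,\mathcal P(t,x,y)\qquad\text{whenever }k>k_0.$$
*Here $\Theta(t)$ is the supremum of $p_V/\mathcal P$ over all triples $(t',x',y')$ with $t'\le t$ and $k(t',x',y')=k_0$, and $\sup\emptyset:=0$.*

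Since $k\ge t^{-(1+\beta)/(2+\beta)}$, the theorem gives $t_0\in(0,1]$ such that
$$p_V(t,x,y)\asymp\mathcal P(t,x,y)\qquad\text{for all }t\le t_0\text{ and }x,y\in\mathbb R^d_0.\tag{4.1}$$

### 4.1. Upper estimates

Let $\Lambda=\Lambda(\beta)$ be a large constant, chosen in Case 3 of the proof of Proposition 4.4. We first bound the kernel of the auxiliary potential
$$V_0(z):=U(z)+(\Lambda+2)|z|^{-2}.$$
For fixed $n\ge0$ we need negative moments of the clock:
$$\mathcal I_n:=\mathbb M\big[A^{-n}e^{-\int U_\ell(Z)-\Lambda A}\big],\qquad\mathcal J_n(\theta):=(|x||y|)^{-1/2}\,\mathbb M\big[A^{-n-1/2}e^{-\int U(Z)-\Lambda A-\theta^2/(4A)}\big].$$
By Jensen's inequality and $a^2=N\sigma^2$,
$$A^{-n}\lesssim N^n\sigma^{-2}\int_0^{\sigma^2/3}(|X_s|/a)^{2n}\,ds.\tag{4.2}$$

**Lemma 4.2.** *If $r^*\le r_\ell$, then*
$$\mathcal I_n\lesssim N^nt^{-1/2}\,\Pi^{(1+\beta)/2}e^{-S+\ell\theta}.\tag{4.3}$$

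**Proof.** We use (2.1) with $\mathcal V=U_\ell$ and $\omega=r$. The function $z\mapsto U_\ell(z\wedge r_\ell)$ is a convex minorant of $U_\ell$ and agrees with it on $(0,r_\ell]$. Hence $F\ge0$.

*Step 1: a barrier.* Suppose $T_1>0$. On $[0,T_1]$ put
$$\eta:=(r/\rho)^{\beta/4},\quad\zeta:=\lambda^{-\beta/4}\eta\le1,\quad\delta:=\eta r,\quad w:=(1+\beta)(1-\zeta)r^{-2-\beta},$$
$$\chi(s,z):=\int_0^{|z|}(u\wedge\delta(s))\,du,\qquad\varphi(s,z):=\exp\Big(-\int_s^{T_1}w(u)\,du-w(s)\chi(s,z)\Big).$$
For $s\ge T_1$ put $\varphi:=1$. Since $\partial_s\chi\ge0$ and $(\partial_z\chi)^2\le2\chi$,
$$\frac{(\partial_s+\partial_z^2)\varphi}\varphi\le w\mathbf 1_{\{|z|\ge\delta\}}+(2w^2-\dot w)\chi\qquad(s<T_1).$$
By (3.4),
$$2w^2-\dot w\le2(1+\beta)r^{-4-2\beta}\Big((3+2\beta)(1-\zeta)+\tfrac\beta4\zeta+C\eta\Big)\le U''(r)\big(1-\tfrac78\zeta+C\eta\big).$$
As $\ell\lesssim\rho^{-\beta}$, we have $r_\ell\gtrsim\rho$, and $U_\ell''\ge(1-C\eta)U''(r)$ on $[r-\delta,r+\delta]$. The convex minorant then gives $F\ge(1-C\eta)U''(r)\chi$ for all $z$. For small $\lambda$ it follows that
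$$F-(2w^2-\dot w)\chi\ge\tfrac12\zeta U''(r)\chi.$$
If $|z|\ge\delta$, the right side is at least $(1+\beta)\eta^3r^{-2-2\beta}$. This is at least $w$, because $\eta^3\ge(r/\rho)^\beta\ge r^\beta$. Therefore
$$(\partial_s+\partial_z^2-F)\varphi\le0.$$
By (3.4), $\varphi(0,0)\asymp(1\wedge|x|/\rho)^{(1+\beta)/2}$. Both conclusions also hold when $T_1=0$.

*Step 2: the estimate.* Since $z\,\partial_z\varphi\le0$, the function $e^{-s/\sigma^2}\cosh(z/\sigma)\varphi(s,z)$ satisfies the same differential inequality. Both functions are $C^1$ and piecewise $C^2$ in $z$. For a Brownian motion $B$ from $0$ and $s\le\sigma^2/3$, Itô's formula gives
$$\mathbb E\Big[e^{-\int_0^{t/3}F(u,B_u)du}\cosh\frac{B_s}\sigma\Big]\le\mathbb E\Big[e^{-\int_0^sF(u,B_u)du}\varphi(s,B_s)\cosh\frac{B_s}\sigma\Big]\lesssim\Big(1\wedge\frac{|x|}\rho\Big)^{\frac{1+\beta}2}.$$
The same holds for the reversed path, with $y$ in place of $x$.

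The first third and the reversed last third of the bridge $b$ have joint density at most $\sqrt3$ with respect to two independent Brownian motions. For $s\le\sigma^2/3$ we have $r(s)\lesssim a$, so $(|r(s)+b_s|/a)^{2n}\lesssim\cosh(b_s/\sigma)$. Now discard $e^{-\Lambda A}$ and the middle third of $\int F$, and combine (2.1) with (4.2). $\square$

In the next lemma, $(\mathcal M,\mathcal V,\omega)$ is either $((0,\infty),U_\ell,r)$ or (the universal cover of $\mathbb R^2_0$, $U$, $\gamma$). We write $\mathbb B$ for the bridge measure on $\mathcal M$ between the endpoints of $\omega$. If $|y|\asymp R$, we can fix $c_0\in(0,1/2)$ such that $\omega$ extends as a solution of (3.3) to time $t+c_0t$, and
$$|\omega(s)+z|\asymp R\qquad\text{for }|s-t|\le c_0t,\ |z|\le c_0\sqrt t.$$
At these points $|\nabla^2\mathcal V|\lesssim t^{-2}$, because $t\le R^{2+\beta}$ and $\ell\lesssim R^2/t$.

**Lemma 4.3.** *Assume $|y|\asymp R$, and put $\mathcal V_1:=\mathcal V+\Lambda|z|^{-2}$. Let $v>0$ be continuous on $\mathcal M$ and smooth off a polar point other than $\omega(0)$. Suppose that*

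*(a) $\Delta v\le(\mathcal V_1+E)v$;*

*(b) $|\nabla\log v|\lesssim k$ on $\{|z|\ge a\}$;*

*(c) $v(\omega(s)+z)\ge M^{-1}v(\omega(0))\exp\big(I_s+Es+\frac12\dot\omega(s)\cdot z\big)$ for $t-c_0t\le s\le t$ and $|z|\le c_0\sqrt t$.*

*Then $\mathbb B[A^{-n}e^{-\int\mathcal V_1(X)}]\lesssim MN^nt^{-\dim\mathcal M/2}e^{-I_t}$.*

**Proof.** Let $g(z):=g_0(|z|/a)$, where $g_0\ge1$ is smooth, equals $1$ on $[0,1]$, and equals $u^{2n}$ for $u\ge2$. By (a) and (b),
$$\Delta(gv)\le(\mathcal V_1+E+C\sigma^{-2})gv.$$
Let $P$ be the heat kernel of $\Delta-\mathcal V_1$ on $\mathcal M$. Fix $s'\le\sigma^2/3$, and for $s>s'$ put
$$u(s,\cdot):=\int P(s',\omega(0),z)\,g(z)\,P(s-s',z,\cdot)\,dz.$$
The inequalities for $v$ and $gv$ give $\int u(s,z)v(z)\,dz\lesssim e^{Es}v(\omega(0))$.

Now pass to the moving frame by setting
$$\bar u(s,z):=u(s,\omega(s)+z)\,e^{I_s+\frac12\dot\omega(s)\cdot z}.$$
Using $\ddot\omega=2\nabla\mathcal V(\omega)$, we find on the cylinder in (c) that
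$$(\partial_s-\Delta)\bar u\le-F\bar u\le Ct^{-1}\bar u.$$
By (c), $\int_{|z|\le c_0\sqrt t}\bar u(s,z)\,dz\lesssim M$. The mean value inequality for subsolutions of the heat equation yields $\bar u(t,0)\lesssim Mt^{-\dim\mathcal M/2}$. That is,
$$\mathbb B\big[g(X_{s'})e^{-\int\mathcal V_1(X)}\big]\lesssim Mt^{-\dim\mathcal M/2}e^{-I_t}.$$
Integrate over $s'$ and use (4.2). $\square$

**Proposition 4.4.** *For $\theta\in[0,\pi]$, we have $\mathcal J_n(\theta)\lesssim N^nt^{-1}\Pi^{\beta/2}e^{-S}$.*

**Proof.** Since $\theta^2/(4A)\ge\ell\theta-\ell^2A$,
$$\mathcal J_n(\theta)\le(\Pi Nt)^{-1/2}e^{-\ell\theta}\,\mathcal I_{n+1/2}.$$
So the proposition holds whenever (4.3) holds for every $n$.

*Case 1: $r^*\le r_\ell$.* Apply Lemma 4.2.

In the remaining cases $r^*>r_\ell$. Since $\ddot r>0$ where $r>r_\ell$, the maximum is attained at an endpoint. So $|y|=r^*\asymp R$, and $E\ge-U_\ell(|y|)>0$.

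*Case 2: $r^*>r_\ell$ and $|x|\ge\lambda\rho$.* Here $\Pi\asymp1$. Equip the universal cover with the Jacobi metric
$$(E+U)|dz|^2=(Ee^{2u}+e^{-2\beta u})(du^2+d\vartheta^2),\qquad u=\log|z|.$$
The conformal factor is bounded below and log-convex in $u$. So the metric is complete and nonpositively curved, on a simply connected surface. By the Maupertuis principle $\gamma$ is a geodesic. By the Cartan–Hadamard theorem it is minimizing on $[0,t']$, where $t':=t+c_0t$.

Let $D$ be the distance from $\gamma(t')$ in this metric. Away from $\gamma(t')$, the function $D$ is smooth and $|\nabla D|^2=E+U$. It is also subharmonic, since it is geodesically convex and the sign of the Laplacian is conformally invariant in two dimensions. So $v:=e^{-D}$ satisfies (a) and (b).

The length of any path $\omega$ is at most $\int(\frac14|\dot\omega|^2+U+E)$, with equality for $\gamma$. Thus $D(x)=I_{t'}+Et'$. Testing with the path $u\mapsto\gamma(u)+\frac{t'-u}{t'-s}z$ on $[s,t']$ gives, for $(s,z)$ as in (c),
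$$D(\gamma(s)+z)\le I_{t'}-I_s+E(t'-s)-\tfrac12\dot\gamma(s)\cdot z+C.$$
So (c) holds with $M\asymp1$. Lemma 4.3 and the version of (2.2) on the cover give the claim.

*Case 3: $r^*>r_\ell$ and $|x|<\lambda\rho$.* Here $r_\ell\gtrsim\rho$, so $|x|\le r_\ell/4$ for small $\lambda$. Put $Q:=E+U_\ell$.

The path crosses $[r_\ell/2,r_\ell]$, where $Q(z)\le Q(r_\ell)+C\ell^2r_\ell^{-4}(z-r_\ell)^2$. Since $d\vartheta=\ell\,|dr|/(r^2\sqrt Q)$,
$$\pi\ge\theta\gtrsim\int_0^{1/2}\big(Q(r_\ell)r_\ell^2/\ell^2+u^2\big)^{-1/2}du.$$
Hence $\min Q=Q(r_\ell)\gtrsim\ell^2/r_\ell^2$. Also $\ell^2/z^2\le U(z)/2$ for $z\le cr_\ell$. Together these give $\ell^2/z^2\lesssim Q(z)$ on $(0,\infty)$, and so $Q\asymp E+U$.

Next, $E\ge-U_\ell(r_\ell)=\beta U(r_\ell)\ge\beta U(|y|)$, so $Q\asymp E$ on $[|y|/2,|y|]$. The path crosses this interval in time at most $t$, and therefore $E\asymp k^2$. In summary,
$$Q\asymp k^2+U,\qquad|Q'(z)|\lesssim Q(z)/z,\qquad|Q''(z)|\lesssim Q(z)/z^2\qquad(z>0).$$

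Let $v$ be the Liouville–Green function
$$v(z):=Q(z)^{-1/4}\exp\int_{|x|}^z\sqrt{Q(u)}\,du.$$
Then $v''/v=Q+O(z^{-2})$. We choose $\Lambda$ so that (a) holds. Condition (b) is clear.

The path $r$ is increasing, $\sqrt{Q(r)}=\dot r/2$, and $\int_{|x|}^{r(s)}\sqrt Q=I_s+Es$. Also $|(\sqrt Q)'(z)|\lesssim1/t$ for $z\asymp R$. So (c) holds with
$$M\asymp\big(k^2/Q(|x|)\big)^{1/4}\asymp\Pi^{(1+\beta)/2}.$$
Lemma 4.3 now gives (4.3). $\square$

**Proposition 4.5.** *If $k\ge1$, then $p_{V_0}\lesssim\mathcal P$.*

**Proof.** If $d=1$, then $\ell=0$ and $p_{V_0}\le\mathcal I_0$, so Lemma 4.2 applies. Let $d\ge2$. We first claim that
$$\alpha^n\mathcal J_n(\theta)\lesssim t^{-1}\Pi^{\beta/2}e^{-S}.\tag{4.4}$$
For $\theta\le\pi/2$ this is Proposition 4.4, since $\alpha\asymp1/N$.

For $\theta>\pi/2$ put $\theta':=\theta-\alpha>0$. Then $\theta^2-\theta'^2\ge\alpha$, so $\alpha^n\mathcal J_n(\theta)\lesssim\mathcal J_0(\theta')$. Let $S'$ be the action for the angle $\theta'$, with the same $t,|x|,|y|$. Insert its minimizer into (3.2). Lemma 3.1(iii) and (iv) give
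$$S\le S'+C\alpha N(\phi+\alpha+\varepsilon)\le S'+C.$$
Proposition 4.4 for $\mathcal J_0(\theta')$ now proves (4.4).

By (2.3), for all $u>0$,
$$e^{-u}K_u^{d-1}(\theta)\lesssim\big(\alpha(\alpha+\phi)\big)^{-\nu}\big(1+(\alpha/u)^{2\nu}\big)u^{-1/2}e^{-\theta^2/(4u)}.$$
So (2.2) gives
$$p_{V_0}\lesssim\big(|x||y|\,\alpha(\alpha+\phi)\big)^{-\nu}\big(\mathcal J_0(\theta)+\alpha^{2\nu}\mathcal J_{2\nu}(\theta)\big).$$
Apply (4.4) and (3.1). $\square$

### 4.2. Lower estimates

In this subsection we use (2.1) with $\mathcal V=U$ and $\omega=\gamma$, in dimension $d':=d\wedge2$. On $[0,T_1]$ put $\varrho:=(\lambda\rho)^{\beta/8}r^{1+3\beta/8}$. Then $\varrho\le r\wedge\sigma$.

**Lemma 4.6.** *Suppose $T_1>0$, and let $B$ be a Brownian motion from $0$ in $\mathbb R^{d'}$. Then*
$$\mathbb E\Big[e^{-\int_0^{T_1}F(s,B_s)ds};\ |B|\le\varrho/8\text{ on }[0,T_1]\Big]\gtrsim(|x|/\rho)^{(2+\beta-d')/2}.$$
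*The analogous bound holds for the reversed path when $T_2>0$.*

**Proof.** Let $f(z):=-|z|^{-\beta}/\beta$, so that $|\nabla f|^2=U$. Put $\Gamma_s:=-\nabla^2f(\gamma(s))$. This matrix has radial eigenvalue $(1+\beta)r^{-2-\beta}$ and, if $d'=2$, tangential eigenvalue $-r^{-2-\beta}$. Differentiating $|\nabla f|^2=U$ twice and using (3.4), we get
$$2\Gamma^2-\dot\Gamma-\nabla^2U(\gamma)=\nabla^3f(\gamma)[\dot\gamma-2\nabla f(\gamma)]=O\big(r^{-4-2\beta}(r/\rho)^\beta\big).$$

Let $Y$ solve $dY=-2\Gamma Y\,ds+dB$ with $Y_0=0$. By Girsanov's theorem, the expectation in the lemma equals
$$e^{-\int_0^{T_1}\operatorname{tr}\Gamma}\;\mathbb E\Big[\exp\Big(\tfrac12Y_{T_1}\cdot\Gamma_{T_1}Y_{T_1}-\int_0^{T_1}\big(F(s,Y)-\tfrac12Y\cdot(2\Gamma^2-\dot\Gamma)Y\big)ds\Big);\ |Y|\le\varrho/8\Big].$$
By (3.4), the first factor is $\asymp(|x|/\rho)^{(2+\beta-d')/2}$. On the stated event the terminal term is bounded, and the integral is at most, in absolute value,
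$$C\int_0^{T_1}\big(r^{-4-2\beta}(r/\rho)^\beta\varrho^2+r^{-5-2\beta}\varrho^3\big)ds\lesssim\int_0^\rho\big((r/\rho)^{3\beta/4}+r^{\beta/8}\big)\frac{dr}r\lesssim1.$$

It remains to bound the probability of the event from below. We have
$$\frac d{ds}|Y-B|\le2r^{-2-\beta}|Y-B|+Cr^{-2-\beta}|B|,\qquad\exp\int_u^s2r^{-2-\beta}\asymp\frac{r(s)}{r(u)}.$$
If $|B|\le c_1\varrho$ on $[0,T_1]$, Gronwall's inequality gives $|Y|\le Cc_1\varrho$ there. Choose $c_1$ with $Cc_1\le1/8$.

Put $T:=(\lambda\rho)^{2+\beta}\ge T_1$ and $\mu:=(1+3\beta/8)/(2+\beta)<1/2$. Since $s\le r(s)^{2+\beta}$, we have $\varrho(s)\ge\sqrt T(s/T)^\mu$. By scaling, the probability is at least
$$\mathbb P\big(|B_u|\le c_1u^\mu\text{ for all }u\le1\big)>0.\qquad\square$$

For a Borel function $W\ge0$ define
$$\|W\|_k:=\sum_{j\in\mathbb Z}\Big(2^{(2+\beta)j}\wedge\frac{2^j}k\Big)\sup_{\mathcal A_j}W.$$
This quantity decreases in $k$. If $\|W\|_1<\infty$, it tends to $0$ as $k\to\infty$.

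**Proposition 4.7.** *There are $c,C>0$, depending only on $d$ and $\beta$, such that $p_{U+W}\ge c\,e^{-C\|W\|_k}\,\mathcal P$ for all $W\ge0$ and all triples with $k\ge1$.*

**Proof.** Let $\mathcal G$ be the event that $A\le C_1\alpha$ and that, for every $j$, the path spends time at most $C_1(2^{(2+\beta)j}\wedge2^j/k)$ in $\mathcal A_j$. This event depends only on the radial part of the path. On it, $\int W(X)\le C_1\|W\|_k$. We claim that in dimension $d'$, for a suitable $C_1$,
$$\mathbb B\big[e^{-\int U(X)};\mathcal G\big]\gtrsim t^{-d'/2}\,\Pi^{(2+\beta-d')/2}e^{-S}.\tag{4.5}$$

Use (2.1), and split the bridge at $T_1$ and $t-T_2$. The two end pieces become independent Brownian motions, weighted by the Gaussian transition density over $J$. Restrict them to the events of Lemma 4.6. Their endpoints then have norm at most $(\lambda\rho\wedge\sigma)/8$. Since $J$ has length at least $t/3$, the Gaussian weight is $\gtrsim t^{-d'/2}$.

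On $J$, write the bridge as $l+b$. Here $l$ is linear with $|l|\le(r\wedge\sigma)/8$, and $b$ is a bridge from $0$ to $0$. By Lemma 3.1(iii), Lemma 2.1 applies to $\gamma|_J$ with $\bar a=a$ and $\bar k=k$. So with probability at least $c$ we have, on $J$,
$$|l+b|\lesssim\sigma(1+r/a),\qquad|\gamma+u(l+b)|\ge\tfrac38r\ \ (0\le u\le1),\qquad|X|\gtrsim m+\sigma+k|s-s_*|.$$
On this event, Taylor's formula and $a\varepsilon\lesssim m\le a$ give
$$\int_J|F(s,l+b)|\,ds\lesssim\sigma^2\int_Jr^{-4-2\beta}\Big(1+\frac{r^2}{a^2}\Big)ds\lesssim\frac{\sigma^2}{k\,m^{3+2\beta}}=\Big(\frac{a\varepsilon}m\Big)^{3+2\beta}\lesssim1.$$

These paths belong to $\mathcal G$. Indeed, on $J$ the clock is $\lesssim1/(k(m+\sigma))\asymp\alpha$. The time spent in $\mathcal A_j$ during $J$ is $\lesssim2^j/k$, and it vanishes unless $2^j\gtrsim\rho$. Outside $J$ we have $|X|\asymp r$. There the time spent in $\mathcal A_j$ is $\lesssim2^{(2+\beta)j}$, and it vanishes unless $2^j\lesssim\rho$. The end pieces contribute $O(\rho^\beta)$ to the clock, and $\alpha\asymp\rho^\beta$ whenever they are present.

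This proves (4.5), and hence the proposition for $d\le2$. For $d\ge3$, (2.3) gives
$$e^{-\nu^2A}K_A^{d-1}(\theta)\gtrsim\big(\alpha(\alpha+\phi)\big)^{-\nu}K^1_A(\theta)\qquad\text{on }\mathcal G.$$
Compare (2.2) in dimensions $d$ and $2$, and use (4.5) and (3.1). $\square$

### 4.3. Proof of Theorem 4.1

Since $\||V-U|\|_1<\infty$, the lower bound follows from Proposition 4.7.

For the upper bound put $W:=|V-V_0|$. Both $\|V_0-U\|_1$ and $\|W\|_1$ are finite. By Propositions 4.5 and 4.7, $p_{V_0}\asymp\mathcal P$ when $k\ge1$.

Let $\mathbb Q=\mathbb Q^t_{x,y}$ be the probability measure proportional to $e^{-\int V_0(X)}\mathbb B$. It has the strong Markov property: after a stopping time $s<t$, the remaining path has law $\mathbb Q^{t-s}_{X_s,y}$. The same two propositions give $c_1\in(0,1/2)$ and $C>0$ such that
$$\mathbb Q\big[e^{-M\int W(X)}\big]=\frac{p_{V_0+MW}}{p_{V_0}}\ge2c_1e^{1-CM\|W\|_k}\qquad\text{for all }M>0,\ k\ge1.$$
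Put $c_2:=\log(1/c_1)$. Choose $M$ with $e^{c_2/M}(1-c_1)<1$, and then $k_0>1$ with $CM\|W\|_{k_0}\le1$. For every triple with $k\ge k_0$, the last display implies
$$\mathbb Q\Big(\int_0^tW(X_s)\,ds\ge\frac{c_2}M\Big)\le1-c_1.$$

Let $k(t,x,y)>k_0$. Let $T_*$ be the first $s<t$ with $k(t-s,X_s,y)=k_0$, and put $T_*:=t$ if there is none. By continuity, $k(t-s,X_s,y)>k_0$ before $T_*$. Apply the strong Markov property at the successive times at which $\int_0^sW(X)$ reaches a multiple of $c_2/M$. This gives
$$\mathbb Q\Big(\int_0^{T_*}W(X_s)\,ds>\frac{jc_2}M\Big)\le(1-c_1)^j\qquad(j\ge1).$$
By the choice of $M$, it follows that $\mathbb Q[e^{\int_0^{T_*}W(X)}]\lesssim1$. One more use of the strong Markov property yields
$$\frac{p_V}{p_{V_0}}(t,x,y)\le\mathbb Q\Big[e^{\int_0^{T_*}W(X)}\Big(\mathbf 1_{\{T_*=t\}}+\mathbf 1_{\{T_*<t\}}\frac{p_V}{p_{V_0}}(t-T_*,X_{T_*},y)\Big)\Big]\lesssim1+\Theta(t).\qquad\square$$

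We record the behaviour of $\mathcal P$ at a fixed time.

**Lemma 4.8.** *Fix $t_1\in(0,1]$, and let $0<|x|<1$. Then $\mathcal P(t_1,x,z)\lesssim h(|x|)e^{-c|z|^2}$ for all $z$, and $\mathcal P(t_1,x,z)\gtrsim h(|x|)$ for $1\le|z|\le4$.*

**Proof.** The lower bound follows from Lemma 3.3.

By Lemma 3.1(i), the minimizer reaches a radius $c_1=c_1(t_1)\in(0,1]$. Use $\frac14|\dot\gamma|^2+U\ge|\dot r|r^{-1-\beta}$ on its initial and final pieces inside $B(0,c_1)$, and use the kinetic term in between. This gives
$$S\ge\frac{|x|^{-\beta}+|z|^{-\beta}}\beta+\frac{(|z|-1)_+^2}{4t_1}-C.$$
The quantities $1/\rho$ and $\Phi$ lie between $1$ and $C(1+|z|)^C$. Hence
$$\mathcal P\lesssim h(|x|)h(|z|)(1+|z|)^Ce^{-(|z|-1)_+^2/(4t_1)}.$$
Since $h$ is bounded, the upper bound follows. $\square$

## 5. Optimality of the class $\mathcal D^{\rm loc}$

**Proof of Theorem 1.3(ii).** If the integral converges, then $V\in\mathcal D^{\rm loc}$. Part (i), which is proved in Section 6, then applies.

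Suppose that the integral diverges. Put $\bar\eta(r):=r^{-1}\int_0^r\eta$. Then $\bar\eta\le\eta$, the function $r\bar\eta'$ is bounded, and $\int_0^1\bar\eta(r)\,dr/r=\infty$. For small $r$ define
$$v(r):=h(r)\exp\Big(\mp\int_r^1\big(\tfrac12\bar\eta(u)-u^{\beta/2}\big)\frac{du}u\Big).$$
Extend $v$ to a positive radial $C^2$ function on $\mathbb R^d_0$ that is constant for $r\ge1$. It is bounded and tends to $0$ at the origin. For small $r$, direct computation gives
$$\frac{\Delta v}v=U\pm\big(\bar\eta-2r^{\beta/2}\big)r^{-2-\beta}+O(r^{-2}).$$
Hence $\pm(\Delta v-Vv)\le Cv$ on $\mathbb R^d_0$. Fix $t\in(0,1]$ and apply Itô's formula.

With the upper sign, we obtain, as $x\to0$,
$$\int_{|y|>1}p_V(t,x,y)\,dy\lesssim v(x)=o(h(|x|)).$$
With the lower sign, we obtain
$$\int p_V(t,x,y)\,dy\gtrsim v(x),\qquad\text{and}\qquad v(x)/h(|x|)\to\infty.$$
On the other hand, the estimate $p_V\asymp\mathcal P$ would force both integrals to be $\asymp h(|x|)$ for small $x$, by Lemma 4.8. The two-sided estimate (1.1) would force the same. So both estimates fail. $\square$

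## 6. Large time heat kernel estimates

**Theorem 6.1.** *Let $V\in\mathcal D$, and fix $k_0\ge1$. If $k\le k_0$, then, with $\tau$ as in Theorem 1.2,*
$$p_V(t,x,y)\asymp H(\tau,|x|)H(\tau,|y|)\,q(t,x,y).$$

We first extend a rough form of (1.2) to the class $\mathcal D$. Put $B_s(x):=B(x+2\sqrt s\,\hat x,\sqrt s)$.

**Lemma 6.2.** *Let $V\in\mathcal D$, and fix $s_0>0$. For $s\ge s_0$ and $x\in\mathbb R^d_0$,*
$$p_V(s,x,z)\lesssim H(s,|x|)\,q(Cs,x,z)\quad(z\in\mathbb R^d_0),\qquad p_V(s,x,z)\gtrsim H(s,|x|)\,s^{-d/2}\quad(z\in B_s(x)).$$

**Proof.** Fix $t_1\le t_0\wedge(s_0/2)$. We have
$$p_V(t_1,x,w)\lesssim h(|x|)e^{-c|x-w|^2}\quad(w\in\mathbb R^d_0),\qquad p_V(t_1,x,w)\gtrsim h(|x|)\quad(w\in B_1(x)).\tag{6.1}$$
For $|x|<1$ this follows from (4.1) and Lemma 4.8. For $|x|\ge1$, the upper bound follows from $p_V\le q$. The lower bound then follows by keeping the bridge within distance $1/2$ of the segment $[x,w]$.

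For small $r_0$ and large $C_1$,
$$\tfrac12U\mathbf 1_{\{|z|<r_0\}}\le V\le C_1\big(U\mathbf 1_{\{|z|\le1\}}+|z|^{-2-\gamma_0}\mathbf 1_{\{|z|>1\}}\big).$$
The two outer potentials belong to $\mathcal K(\beta,1/2)$ and $\mathcal K(\beta,C_1)$ respectively. Apply (1.1) and (1.2) to them. For $s':=s-t_1$ this gives
$$p_V(s',w,z)\lesssim H_0(s,|w|)\,q(Cs,w,z)\qquad(w,z\in\mathbb R^d_0),$$
$$p_V(s',w,z)\gtrsim H_0(s,|w|)\,s^{-d/2}\qquad(w\in B_1(x),\ z\in B_s(x)).$$
Convolve these bounds with (6.1). In the upper bound use $\psi(|w|)\lesssim\psi(|x|)(1+|x-w|)$, and in the lower bound use $|w|\ge|x|$. $\square$

**Proof of Theorem 6.1.** Since $k\le k_0$, we have $\tau\ge k_0^{-2}$. Put $s:=\tau/3$ and $t':=t-2s\in[t/3,t]$. Note that $|x-y|/t\le2/\sqrt\tau$. By the semigroup property,
$$p_V(t,x,y)=\iint p_V(s,x,z)\,p_V(t',z,w)\,p_V(s,w,y)\,dz\,dw.\tag{6.2}$$

*Upper estimate.* Expanding the square in the Gaussian gives
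$$p_V(t',z,w)\le q(t',z,w)\lesssim q(t,x,y)\exp\Big(\frac{|z-x|+|w-y|}{\sqrt\tau}\Big).$$
Insert this and Lemma 6.2 into (6.2). The remaining Gaussian integrals are bounded, because $s\asymp\tau$.

*Lower estimate.* Let $z\in B_s(x)$ and $w\in B_s(y)$. Since $|x-y|\sqrt s\lesssim t$, we have $q(t',z,w)\gtrsim q(t,x,y)$. By (6.2) and Lemma 6.2, it is enough to prove that $p_V(t',z,w)\gtrsim q(t',z,w)$.

We may assume $|z|\le|w|$. Put $\bar a:=|z|$ and $\bar k:=|w|/t$. Then $\bar a\gtrsim\sqrt\tau$, and $|w|\asymp|y|+\sqrt\tau\asymp t/\sqrt\tau$. Consequently
$$\bar a\bar k\gtrsim1,\qquad\bar\sigma\gtrsim\sqrt\tau\gtrsim1,\qquad\bar\sigma\bar k\gtrsim1.$$
By (2.4), the linear path from $z$ to $w$ satisfies the hypotheses of Lemma 2.1. So with probability at least $c$ the bridge satisfies $|X_u|\gtrsim\bar\sigma+\bar k|u-u_*|$ for all $u$. On this event $V(X_u)\lesssim|X_u|^{-2}$, and therefore
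$$\int_0^{t'}V(X_u)\,du\lesssim\frac1{\bar\sigma\bar k}\lesssim1.$$
This gives the required bound. $\square$

**Proof of Theorems 1.1, 1.2 and 1.3(i).** Let $V\in\mathcal D$; this includes $V=U$. The estimate of Theorem 1.2 is Theorem 6.1 with $k_0=1$.

The lower bound of Theorem 1.1 is contained in Theorem 4.1. For the upper bound, let $k_0$ be as in Theorem 4.1. When $1\le k\le k_0$, Theorem 6.1 and Lemma 3.3 give
$$p_V\lesssim h(|x|)h(|y|)\,q\lesssim\mathcal P.$$
In particular $\Theta$ is bounded. Theorem 4.1 then gives $p_V\lesssim\mathcal P$ for $k>k_0$ as well.

Finally, let $V\in\mathcal D^{\rm loc}$ and $t\le T$. Replacing $V$ by $U$ outside the unit ball produces a potential in $\mathcal D$, and changes $p_V$ by a factor between $e^{-CT}$ and $e^{CT}$. $\square$
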